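\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TV}{d_{\rm TV}}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\re}{Re}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Assumption}{Assumption}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Exa}{Example}

\begin{document}

\title[Subsampling under Long Memory with Dependent Noise]{Subsampling for Long Memory Processes Driven by Weakly Dependent Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under long range dependence, the consistency of subsampling for general statistics has been derived from Gaussianity. We prove it for long memory moving averages of weakly dependent noise. The noise need not be Gaussian, independent or linear, and it need not have a density. For fractionally integrated processes, block lengths up to $n/(\log n)^{2+\epsilon}$ are allowed for all rank statistics and all statistics of rounded data, and the exponent $2$ is optimal. The same block lengths are allowed for all measurable statistics if the process has a smooth distribution, as FARIMA--GARCH processes do. With no condition on either the statistic or the smoothness, blocks may still grow as a power of $n$. The main tool is a Gaussian approximation of the remote past in total variation.
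\end{abstract}

\maketitle

\section{Introduction}

\subsection{Long Range Dependence}

A standard way to model long memory is to pass a short memory sequence through a slowly decaying filter. Our observations are
\begin{equation}\label{model}
X_t=G(\xi_t),\qquad \xi_t=\sum_{j=0}^\infty a_ju_{t-j},
\end{equation}
where $G$ is measurable, $(u_t)_{t\in\Z}$ is stationary and weakly dependent, and $a_j$ varies regularly with index $d-1$ for some $d\in(0,1/2)$. The most important case is the \emph{fractional filter}
\begin{equation}\label{frac}
\sum_{j=0}^\infty a_jz^j=(1-z)^{-d},\qquad a_j=\frac{\Gamma(j+d)}{\Gamma(d)\Gamma(j+1)},
\end{equation}
for which $(\xi_t)$ is called fractionally integrated.

Gaussian noise leads to subordinated Gaussian processes, and independent noise to functions of linear processes. In econometrics neither assumption is natural, since the noise is typically conditionally heteroscedastic; see Baillie, Chung and Tieslau \cite{BCT} and Ling and Li \cite{LL}. Limit theorems for partial sums are known under general weak dependence of the noise, see Davidson and de Jong \cite{DdJ}.

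\subsection{Subsampling}

The limit law of a statistic $T_n=T_n(X_1,\ldots,X_n)$ usually involves unknown features of the model. Subsampling estimates it by the empirical distribution of $T_l$ over all blocks of $l$ consecutive observations. Politis and Romano \cite{PR} proved consistency for strongly mixing data and any convergent statistic. Processes with long memory are in general not strongly mixing.

For these processes, there are three groups of results. The first concerns sample means: Hall, Jing and Lahiri \cite{HJL} treated subordinated Gaussian processes, Nordman and Lahiri \cite{NL} linear processes, and Zhang, Ho, Wendler and Wu \cite{ZHWW} functions of linear processes with independent noise. The second relies on weak dependence coefficients and hence on Lipschitz continuity of the statistic, see Doukhan, Prohl and Robert \cite{DPR} and Jach, McElroy and Politis \cite{JMP}. This excludes rank statistics. The third allows for any statistic, but requires $(\xi_t)$ to be Gaussian: Betken and Wendler \cite{BW} obtained block lengths $l=\mathcal O(n^{1-d-\epsilon})$, and Bai and Taqqu \cite{BT} reached $l=o(n)$; see also Bai, Taqqu and Zhang \cite{BTZ}.

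Betken and Wendler \cite[Section 2.2]{BW} asked whether Gaussianity can be dropped for linear processes. The Gaussian proofs use the fact that the maximal correlation of two blocks is attained by linear functions, which is no longer available. A direct comparison of conditional distributions does not work either:

\begin{Exa}[Binary noise]
Let the $u_t$ be independent random signs. Given $(u_t)_{t\le -k}$, the vector $(\xi_1,\ldots,\xi_l)$ takes finitely many values, whereas its unconditional law has no atoms. The two laws are mutually singular, however large $k$ is.
\end{Exa}

The aim of this paper is to answer the question for the whole class \eqref{model}, so that independence of the noise is dropped together with Gaussianity. Section \ref{sec:main} contains the theorems and examples. Section \ref{sec:appl} deals with rank statistics and rounded data. The consistency proofs are given in Section \ref{sec:proof}, and the optimality of the block length is proved in Appendix \ref{app}.

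\section{Main Results}\label{sec:main}

\subsection{Statement of the Theorems}

Throughout, $l=l_n\le n$ and $l\to\infty$ as $n\to\infty$. We estimate $F_{T_n}(t)=P(T_n\le t)$ by
\[
\hat F_{l,n}(t)=\frac1N\sum_{i=0}^{N-1}1_{\{T_l(X_{i+1},\ldots,X_{i+l})\le t\}},\qquad N=n-l+1.
\]
As in \cite{PR} and \cite{BW}, the existence of a limit law is taken as given.

\begin{Assumption}\label{conv}
$T_n\Rightarrow T$ for a random variable $T$ with distribution function $F_T$.
\end{Assumption}

We call subsampling \emph{consistent} if $\hat F_{l,n}(t)-F_{T_n}(t)\to0$ in probability at every point of continuity of $F_T$. For continuous $F_T$, monotonicity makes this convergence uniform in $t$.

The noise is assumed to be strongly mixing, or more generally near epoch dependent on a strongly mixing sequence.

\begin{Assumption}\label{noise}
$u_t=\Psi((\zeta_{t+s})_{s\in\Z})$ for a measurable function $\Psi$ and a strictly stationary sequence $(\zeta_t)$ with strong mixing coefficients $\alpha(k)$, such that:
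\begin{enumerate}
\item $\E u_0=0$, $\E|u_0|^p<\infty$ and $\alpha(k)=\mathcal O(k^{-\theta})$ for some $p>2$ and $\theta>p/(p-2)$;
\item $\|u_0-\E[u_0\,|\,\zeta_{-k},\ldots,\zeta_k]\|_2=\mathcal O(e^{-c_0k})$ for some $c_0>0$;
\item $\sigma^2:=\sum_{k\in\Z}\Cov(u_0,u_k)>0$.
\end{enumerate}
\end{Assumption}

Part 2 is void if $u_t=\zeta_t$. The coefficients may contain a slowly varying factor, provided that it is analytic.

\begin{Assumption}\label{coef}
For all large $j$ we have $a_j=a(j)$, where $a$ is holomorphic in a half plane $\{\re z>x_0\}$ and positive on the real axis. For some $d\in(0,1/2)$,
\[
a(xw)/a(x)\to w^{d-1}\qquad\text{as }x\to\infty,
\]
locally uniformly in $\{\re w>0\}$.
\end{Assumption}

For long blocks we need one of two weak continuity properties, either of the statistic or of the process. Let $(Z_t)$ be independent standard normal variables, independent of everything else. We write $\TV$ for the total variation distance of the laws of two random vectors and $|\cdot|$ for the Euclidean norm.

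\begin{Assumption}\label{reg}
One of the following holds.
\begin{enumerate}
\item[(a)] The statistic is \emph{stable}: for some $A>0$,
\[
T_l\big(G(\xi_1+l^{-A}Z_1),\ldots,G(\xi_l+l^{-A}Z_l)\big)-T_l(X_1,\ldots,X_l)\overset{\mathcal P}{\longrightarrow}0.
\]
\item[(b)] The process is \emph{smooth}: for some $B,C,\lambda>0$, all $L\in\N$ and all $y\in\R^L$,
\[
\TV\big((\xi_1,\ldots,\xi_L)+y,(\xi_1,\ldots,\xi_L)\big)\le CL^B|y|^\lambda.
\]
\end{enumerate}
\end{Assumption}

The exponent $A$ may be arbitrarily large. In Section \ref{sec:appl} we will see that rank statistics and statistics of rounded data are stable under Assumptions \ref{noise} and \ref{coef} alone.

\begin{Thm}\label{thm1}
Under Assumptions \ref{conv} to \ref{reg}, subsampling is consistent if $l=\mathcal O(n^{1-\epsilon})$ for some $\epsilon>0$.
\end{Thm}

In particular, the choice $l\approx\sqrt n$ is valid for every $d$. For fractionally integrated processes we can say more.

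\begin{Thm}\label{thm2}
Let Assumptions \ref{conv} and \ref{noise} hold, and let the filter be given by \eqref{frac}.
\begin{enumerate}
\item Under Assumption \ref{reg}, subsampling is consistent if $l=\mathcal O\big(n/(\log n)^{2+\epsilon}\big)$ for some $\epsilon>0$.
\item There is a $\gamma>0$, depending only on $p$ and $\theta$, such that subsampling is consistent if $l=\mathcal O(n^\gamma)$, for all measurable $G$ and $T_n$ and without Assumption \ref{reg}.
\end{enumerate}
\end{Thm}

The squared logarithm cannot be avoided.

\begin{Thm}\label{thm3}
Let the $u_t$ be independent random signs, let the filter be given by \eqref{frac}, and let $G(x)=x$. There are stable statistics with a nondegenerate normal limit for which subsampling is consistent only if $l=o\big(n/(\log n)^2\big)$.
\end{Thm}

Thus the Gaussian range $l=o(n)$ of \cite{BT} does not extend to our class, and Theorem \ref{thm2} gives the correct range up to a factor $(\log n)^\epsilon$. The exponent $\gamma$ provided by our proof is small, and we do not determine its best value. Note that part 2 depends on the presence of long memory. It is false for $d=0$: in the autoregression of Andrews \cite{And}, a single observation reveals all past innovations, and $T_l$ may be a normalized sum of as many of them as we like.

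\subsection{Examples for the Assumptions}

\begin{Exa}[Coefficients]
Assumption \ref{coef} holds for \eqref{frac} by Stirling's formula, and for $a_j=j^{d-1}(\log j)^b$, $j\ge2$. It also holds for every sequence $a_j=\int_{(0,1)}y^j\,d\mu(y)$, $\mu\ge0$, that varies regularly with index $d-1$. Indeed, $|a(z)|\le a(\re z)$ in this case, so Vitali's theorem applies.
\end{Exa}

\begin{Exa}[Noise]
Assumption \ref{noise} covers all centered, nondegenerate i.i.d.\ sequences with a moment of order $p>2$, including discrete ones. Subject to the conditions on moments and on $\sigma^2$, it covers functions of geometrically ergodic Markov chains and the geometrically contracting nonlinear time series of Wu and Shao \cite{WS}. It is preserved by ARMA filters which do not vanish at frequency $0$. Hence Theorem \ref{thm2} applies to FARIMA processes of any order with any of these errors.
\end{Exa}

\begin{Exa}[FARIMA--GARCH]
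Let $(\xi_t)$ be a causal, invertible FARIMA process with errors
\[
\varepsilon_t=s_t\zeta_t,\qquad s_t^2=\beta_0+\beta_1\varepsilon_{t-1}^2+\beta_2s_{t-1}^2,
\]
where $\beta_0>0$, $\beta_1,\beta_2\ge0$, $\beta_1+\beta_2<1$ and $\E|\varepsilon_0|^p<\infty$ for some $p>2$. Let the $\zeta_t$ be i.i.d.\ and standardized, with an absolutely continuous density $\varphi$ satisfying $\int(1+|x|)|\varphi'(x)|dx<\infty$. Iterating the recursion $k$ times approximates $s_t^2$ in $L_1$ with error $\mathcal O((\beta_1+\beta_2)^k)$, which yields Assumption \ref{noise}.

Given $(\varepsilon_t)_{t\le0}$, a shift of $(\xi_1,\ldots,\xi_L)$ by $y$ is a shift of $(\varepsilon_1,\ldots,\varepsilon_L)$ by a vector of norm $\mathcal O(|y|)$. Moreover, $s_t\ge\sqrt{\beta_0}$ is a Lipschitz function of $(\varepsilon_1,\ldots,\varepsilon_{t-1})$ with constant $1$. So each of the $L$ successive conditional laws changes by $\mathcal O(|y|)$ in total variation, and Assumption \ref{reg}(b) holds. Consequently, every convergent statistic of $G(\xi_t)$ can be subsampled with $l=\mathcal O(n/(\log n)^{2+\epsilon})$.
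\end{Exa}

\section{Applications}\label{sec:appl}

\subsection{Ranks and Rounded Data}

By a \emph{comparison} we mean the sign of $\xi_t-x$, of $\xi_s-\xi_t-x$ or of $\xi_s+\xi_t-x$, where $s\ne t$ lie in $\{1,\ldots,l\}$ and $x$ is a constant.

\begin{Prop}\label{stable}
Let Assumptions \ref{noise} and \ref{coef} hold. If, for some $B>0$ and all large $l$, the statistic $T_l(G(\xi_1),\ldots,G(\xi_l))$ is a function of at most $l^B$ comparisons, then it is stable.
\end{Prop}

For strictly monotone $G$, this includes every function of the ranks of $X_1,\ldots,X_l$. Now let $G$ be monotone on each of finitely many intervals covering $\R$, and round the data to a fixed number of digits, or to $\mathcal O(\log l)$ digits in total. Each rounded value is determined by polynomially many comparisons. Hence every statistic of the rounded data is stable, however discontinuous it may be.

\subsection{Robust Change-Point Tests}

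The self-normalized Wilcoxon statistic of Betken \cite{Bet} was the motivating example in \cite{BW}. It depends on the data only through their ranks, as does its version for two changes. Let $G$ be strictly monotone and let Assumptions \ref{noise} and \ref{coef} hold. Whenever such a statistic has a continuous limit law under the hypothesis of no change, Theorem \ref{thm1} shows that the test with critical values from $\hat F_{l,n}$ has the nominal asymptotic level. The existence of the limit law is a separate question, which we do not study here.

\section{Proofs}\label{sec:proof}

We first show that, after adding a tiny Gaussian noise to the observations, the remote past of $(u_t)$ can be replaced by Gaussian white noise. This Gaussian component lets us enlarge the added noise in certain directions without changing time averages. After finitely many enlargements, the added noise hides the remote past.

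Several ingredients are classical. We use Lindeberg's replacement scheme, a central limit theorem that is conditional in the sense of Dedecker and Merlev\`ede \cite{DM}, and van der Corput's averaging argument. Bounds are carried from an interval into the complex plane in the manner of Borwein, Erd\'elyi and K\'os \cite{BEK}. The idea of proving smoothness one scale at a time (Lemma \ref{crude}) is familiar from the work of Varj\'u \cite{Var} and Kittle \cite{Kit} on Bernoulli convolutions.

Assumptions \ref{noise} and \ref{coef} are in force throughout. We take $\sigma=1$. This rescaling multiplies the noise level in Assumption \ref{reg}(a) by a constant, which will not matter. We put $\eta_j=u_{-j}$, and $a_j=0$ for $j<0$. Constants $C$ may change from line to line. For a covariance matrix $\Sigma$, let $|c|_\Sigma=(c^\top\Sigma c)^{1/2}$. If $W\sim N(0,\Sigma)$ is nondegenerate, then
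\begin{equation}\label{shift}
\TV(W+y,W)\le|y|_*:=\sup\{\langle c,y\rangle:|c|_\Sigma\le1\}=|\Sigma^{-1/2}y|.
\end{equation}
For a finite set $\mathcal T\subset\N$ and $c\in\R^{\mathcal T}$ we write
\[
v_j=(a_{j+t})_{t\in\mathcal T},\qquad q_c(z)=\sum_{t\in\mathcal T}c_ta(z+t),
\]
so that $(\xi_t)_{t\in\mathcal T}=\sum_{j\in\Z}\eta_jv_j$ and $q_c(j)=\langle c,v_j\rangle$ for large $j$. By Assumption \ref{coef}, $|a(z)|\le Ca(x)\le1$ if $x$ is large and $|z-x|\le x/2$. Therefore
\begin{equation}\label{apriori}
|q_c(z)|\le|\mathcal T|^{1/2}|c|\qquad\text{for $|z-x|\le x/2$ and $x$ large.}
\end{equation}

\subsection{Auxiliary Results}

Let $W_1$ denote the Wasserstein distance of order $1$.

\begin{Lem}\label{clt}
For vectors $y_j$ in any Euclidean space,
\begin{equation}\label{second}
\E\Big|\sum_j\eta_jy_j\Big|^2\le C\sum_j|y_j|^2.
\end{equation}
Moreover, there is a $\kappa\in(0,1/32]$, depending only on $p$ and $\theta$, such that for $b\in\N$, $S=\eta_0+\dots+\eta_{b-1}$ and $\mathcal G=\sigma(\zeta_t:t\ge-\sqrt b)$,
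\[
\E W_1\big(\mathcal L(S\,|\,\mathcal G),N(0,b)\big)\le Cb^{1/2-8\kappa}.
\]
\end{Lem}

\begin{proof}
In this proof, $\delta$ denotes positive exponents depending only on $p$ and $\theta$. The standard covariance inequalities for mixing sequences can be found in \cite{Bra}. Let $u_t^{(w)}=\E[u_t\,|\,\zeta_{t-w},\ldots,\zeta_{t+w}]$. Davydov's inequality, applied with $w=\lfloor k/3\rfloor$, gives $|\Cov(u_0,u_k)|\le Ck^{-\theta(p-2)/p}$. The exponent exceeds $1$. So the spectral density is bounded, which proves \eqref{second}, and $\Var S=b+\mathcal O(b^{1-\delta})$.

Now let $w=\lceil(\log b)^2\rceil$. Divide $\{0,\ldots,b-1\}$ alternately into gaps of length $\lceil b^{0.8}\rceil$ and groups of length $\lceil b^{0.9}\rceil$, starting with a gap and discarding the remainder. Let $Y_1,\ldots,Y_\nu$, $\nu\le b^{0.1}$, be the sums of $u^{(w)}_{-j}$ over the groups, and let $S'=b^{-1/2}\sum_iY_i$. Then
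\[
\|b^{-1/2}S-S'\|_2=\mathcal O(b^{-\delta}),\qquad \nu\Var Y_1=b+\mathcal O(b^{1-\delta}).
\]
Choose $r\in(2,\min\{p,3\})$ with $\theta>rp/(2(p-r))$. By Shao and Yu \cite[Theorem 4.1]{SY}, a sum of $k$ consecutive terms of a centered sequence with mixing coefficients $\mathcal O(j^{-\theta})$ has $L_r$-norm at most $C\sqrt k$ times the largest $L_p$-norm of the terms. Applying this to each residue class modulo $2w+1$, we get $\|Y_1\|_r\le Cwb^{0.45}$. Hence $\nu b^{-r/2}\E|Y_1|^r=\mathcal O(b^{-\delta})$.

Making the $Y_i$ independent changes the characteristic function of $S'$ by at most $16\nu\alpha(\lfloor b^{0.8}/2\rfloor)$. By Lyapunov's argument, $|\E e^{itS'}-e^{-t^2/2}|\le Cb^{-\delta}(1+|t|)^3$. This difference is also at most $C|t|$, so Esseen's smoothing inequality gives $\sup_x|P(S'\le x)-\Phi(x)|=\mathcal O(b^{-\delta})$. The variables $\zeta_t$ defining $S'$ are at distance at least $b^{0.8}/2$ from those defining $\mathcal G$. Together with Chebyshev's inequality, this shows
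\[
\E|P(S'\le x\,|\,\mathcal G)-\Phi(x)|\le C\min\{b^{-\delta},x^{-2}\}.
\]
Since $W_1$ is the $L_1$-distance of distribution functions, integration over $x$ completes the proof.
\end{proof}

\begin{Lem}\label{two}
{\rm(i)} Let $F$ be holomorphic in $\{|z-z_0|<r\}$, with $|F|\le Se^M$ in this disc, $M\ge0$, and $|F|\le S$ on one of its radii. Then
\[
|F(z)|\le S\exp\big(2M\sqrt{|z-z_0|/r}\big).
\]
{\rm(ii)} Let $m\ge1$, and let $x\geq 1$ be such that $\varrho:=x/(m+\log x)^2$ is sufficiently large. Suppose that $F$ is holomorphic and bounded by $e^{3m}$ within distance $x/2$ of $[x,2x]$, and that $\sum_{x\le j\le2x}|F(j)|^2\le1$. Then $|F|\le C\varrho^{-1/2}$ within distance $\varrho$ of $[x,2x]$.
\end{Lem}

\begin{proof}
(i) A square root maps the slit disc onto a half disc. This shows that the harmonic measure of the circle at $z$ is at most $\frac4\pi\arctan\sqrt{|z-z_0|/r}$. Now apply the two-constants theorem \cite[Section 4.3]{Ran}.

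(ii) Let $S=\max\{1/x,\max_{[x,2x]}|F|\}$. Every disc of radius $x/2$ centered in $[x,2x]$ has a radius inside this interval. By (i) with $M=3(m+\log x)$, we have $|F|\le e^9S$ within distance $\varrho$ of $[x,2x]$. Hence $|F'|\le CS/\varrho$ on $[x,2x]$. If $S>1/x$, it follows that $|F|\ge S/2$ at $\varrho/C$ or more integers in $[x,2x]$. So $S\le C\varrho^{-1/2}$ in either case.
\end{proof}

The following approximation is our main tool. Let $(g_j)$ be a further independent sequence of independent standard normal variables.

\begin{Prop}\label{gauss}
Let $m\ge1$, let $\mathcal T\subset\N$ have at most $e^{2m}$ elements, and let $J\ge m^{1/\kappa}$ be an integer. With $Z=(Z_t)_{t\in\mathcal T}$,
\[
\TV\Big((\xi_t)_{t\in\mathcal T}+e^{-m}Z,\ \sum_{j<J}\eta_jv_j+\sum_{j\ge J}g_jv_j+e^{-m}Z\Big)\le CJ^{-\kappa}.
\]
The constant does not depend on $m$, $\mathcal T$ or $J$.
\end{Prop}

\begin{proof}
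We may assume that $J$ is large. For $K\ge J$ put
\[
U_K=\sum_{j<K}\eta_jv_j,\qquad Y_K=U_K+\sum_{j\ge K}g_jv_j+e^{-m}Z.
\]
We compare $Y_K$ with $Y_{K+b}$, where $b=\lceil K^{1-8\kappa}\rceil$. Both contain the independent Gaussian summand $W=\sum_{j\ge K+b}g_jv_j+e^{-m}Z$. Let $|\cdot|_*$ be the norm \eqref{shift} belonging to $W$. For every Borel set $D$, the function $\psi(y)=P(y+W\in D)$ is Lipschitz with constant $1$ in this norm.

If $\Var\langle c,W\rangle\le1$, then $|c|\le e^m$ and $\sum_{j\ge K+b}q_c(j)^2\le1$. By \eqref{apriori}, Lemma \ref{two}(ii) applies to $q_c$ with $x=K+b$. Here $\varrho\ge K^{1-2\kappa}/C\ge2b$. Using also Cauchy's estimate for $q_c'$ and taking the supremum over $c$, we obtain
\[
|v_K|_*\le C\varrho^{-1/2},\qquad |v_j-v_K|_*\le Cb\varrho^{-3/2}\quad(K\le j<K+b).
\]
We now compare
\[
\E\psi\Big(U_K+\sum_{K\le j<K+b}\eta_jv_j\Big)\quad\text{with}\quad\E\psi\Big(U_K+\sum_{K\le j<K+b}g_jv_j\Big)
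\]
in three steps. First, replace $v_j$ by $v_K$ in both sums. By \eqref{second}, the error is at most $C(b/\varrho)^{3/2}\le CK^{-9\kappa}$.

Second, replace $U_K$ by $\E[U_K\,|\,\mathcal G]$, where $\mathcal G=\sigma(\zeta_t:t\ge-K-\sqrt b)$. Since $|v_j|_*\le e^m|v_j|\le Ce^{2m}$ for all $j$, part 2 of Assumption \ref{noise} bounds the error by $C\exp(2m-c_0\sqrt b)\le CK^{-9\kappa}$.

Third, condition on $\mathcal G$ and use Lemma \ref{clt} and stationarity. The remaining difference is at most $Cb^{1/2-8\kappa}\varrho^{-1/2}\le CK^{-11\kappa+64\kappa^2}\le CK^{-9\kappa}$.

Thus $\TV(Y_K,Y_{K+b})\le CK^{-9\kappa}$. Start from $K=J$ and iterate. It takes $\mathcal O(K^{8\kappa})$ steps to double $K$, so the distances add up to $\mathcal O(J^{-\kappa})$. Finally, $Y_K\to(\xi_t)_{t\in\mathcal T}+e^{-m}Z$ in $L_2$, and $\TV$ is lower semicontinuous under weak convergence.
\end{proof}

For the fractional filter we have, for $x\geq 0$,
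\begin{equation}\label{beta}
a(x)=\frac{\sin\pi d}\pi\int_0^1y^{x+d-1}(1-y)^{-d}dy.
\end{equation}
This implies a very weak form of smoothness for every noise.

\begin{Lem}\label{crude}
For the filter \eqref{frac}, all large $L$, all $m\ge L^2$ and all $y\in\R^L$,
\[
\TV\big((\xi_1,\ldots,\xi_L)+y,(\xi_1,\ldots,\xi_L)\big)\le C/m+e^{m/2}|y|.
\]
\end{Lem}

\begin{proof}
Let $\mathcal T=\{1,\ldots,L\}$, $J=\lceil(2m)^{1/\kappa}\rceil$ and $Q(x)=\sum_tc_tx^t$. By the Cauchy--Schwarz inequality and \eqref{beta},
\[
|c|\Big(\sum_{j\ge J}q_c(j)^2\Big)^{1/2}\ge\sum_{s,t\in\mathcal T}c_sc_ta_{J+s+t}\ge\frac1C\int_{1-1/J}^1Q(x)^2dx\ge J^{-CL}|c|^2.
\]
For the last step, expand $Q$ in the orthonormal Legendre polynomials of $[1-1/J,1]$. Up to degree $L$, their coefficients are at most $J^{CL}$. As $L\log J=o(m)$, the covariance matrix of $\sum_{j\ge J}g_jv_j$ is at least $e^{-m}I$.

Put $Y^{(m)}=(\xi_t+e^{-m}Z_t)_{t\in\mathcal T}$. Proposition \ref{gauss} and \eqref{shift} give
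\begin{equation}\label{onescale}
\TV(Y^{(2m)}+y,Y^{(2m)})\le C/m+e^{m/2}|y|.
\end{equation}
The law of $Y^{(m)}$ arises from that of $Y^{(2m)}$ by adding an independent vector with expected norm at most $\sqrt Le^{-m}$. Hence $\TV(Y^{(m)},Y^{(2m)})\le C/m$. Summing this bound along $2m,4m,8m,\ldots$ and using lower semicontinuity, we get $\TV(Y^{(2m)},(\xi_t)_{t\in\mathcal T})\le C/m$. Now use \eqref{onescale} again.
\end{proof}

We turn to time averages. Let $\Xi_i=(\xi_{i+1},\ldots,\xi_{i+l})$. For a measurable $f:\R^l\to[-1,1]$ and an $l\times l$ covariance matrix $\Sigma$, define $f_\Sigma(y)=\E f(y+W)$ with $W\sim N(0,\Sigma)$, and
\[
V(\Sigma)=\sup_f\Big(\Var\frac1N\sum_{i=0}^{N-1}f_\Sigma(\Xi_i)\Big)^{1/2}.
\]
From now on, all parameters may depend on $n$ unless they are called fixed. The notation $q_c$ and $v_j$ refers to $\mathcal T=\{1,\ldots,l\}$.

\begin{Lem}\label{vdc}
Let $l\le k=o(n)$. Let $W,\tilde W\sim N(0,\Sigma)$ and $W'\sim N(0,\Sigma')$ be independent of each other and of $(\xi_t)$. If
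\[
\TV\big((\Xi_0+W+W',\Xi_{sk}+\tilde W),(\Xi_0+W,\Xi_{sk}+\tilde W)\big)\to0
\]
for every fixed integer $s\ge1$, then $V(\Sigma)\le V(\Sigma+\Sigma')+o(1)$.
\end{Lem}

\begin{proof}
Put $D_i=f_\Sigma(\Xi_i)-f_{\Sigma+\Sigma'}(\Xi_i)$, so that $|D_i|\le2$. Uniformly in $f$,
\[
\E D_0D_{sk}=\E\big[\big(f(\Xi_0+W)-f(\Xi_0+W+W')\big)\,(f-f_{\Sigma'})(\Xi_{sk}+\tilde W)\big]\to0.
\]
Fix $Q\in\N$. Replacing each $D_i$ by $Q^{-1}\sum_{s=0}^{Q-1}D_{i+sk}$ changes $\bar D=N^{-1}\sum_{i=0}^{N-1}D_i$ by at most $4Qk/N$. By stationarity,
\[
\|\bar D\|_2\le\frac{4Qk}N+\Big(\frac4Q+\max_{1\le s<Q}|\E D_0D_{sk}|\Big)^{1/2}.
\]
Let first $n\to\infty$ and then $Q\to\infty$.
\end{proof}

In the next two lemmas, $J$ and $k$ are integers and we assume that
\begin{equation}\label{setting}
m\ge\log l,\qquad\Sigma\ge e^{-2m}I,\qquad \max\{l,m^{1/\kappa}\}\le J\le k=o(n).
\end{equation}
Let $\mathcal C_s(\Sigma)$ be the set of all $c\in\R^l$ for which there is a $c'\in\R^l$ with
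\begin{equation}\label{form}
|c|_\Sigma^2+|c'|_\Sigma^2+\sum_{j\ge J}\big(q_c(j)+q_{c'}(j+sk)\big)^2\le1.
\end{equation}

\begin{Lem}\label{enlarge}
Let $h_0,h_1,\ldots$ be linear functionals on $\R^l$ such that, for every fixed $s\ge1$, $\sum_r\sup_{c\in\mathcal C_s(\Sigma)}|h_r(c)|\to0$. Define $\Sigma^+$ by $|c|^2_{\Sigma^+}=|c|^2_\Sigma+\sum_rh_r(c)^2$. Then $V(\Sigma)\le V(\Sigma^+)+o(1)$.
\end{Lem}

\begin{proof}
Apply Proposition \ref{gauss} to the $2l$ time points of $\Xi_0$ and $\Xi_{sk}$. It shows that $(\Xi_0+W,\Xi_{sk}+\tilde W)$ is within $o(1)$ in total variation of a vector which has an independent Gaussian summand. The covariance form of this summand is the left-hand side of \eqref{form}. By \eqref{shift}, a shift by $(y,0)$ therefore changes the law by at most $o(1)+\sup_{c\in\mathcal C_s(\Sigma)}\langle c,y\rangle$. Identify the $h_r$ with vectors and use Lemma \ref{vdc} with $W'=\sum_rg'_rh_r$, where the $g_r'$ are independent standard normal variables.
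\end{proof}

\begin{Lem}\label{final}
Let $r_0\in\N$ and $\beta>1/2$ be fixed, and let $J\le x=o(k)$. For $0\le r<r_0$, let $\phi_r$ be functions on $[1,\infty)$ with $|\phi_r(w)|\le Cw^{-\beta}$ and $\phi_r(w)\to w^{d-1-r}$ uniformly on $[1,2]$. Suppose that there are linear functionals $h_r$, and polynomials $Q_{c,s}$ of degree less than $r_0$, such that for all $c\in\R^l$ and $s\ge1$
\begin{align}
\Big|\sqrt x\,q_c(xw)-\sum_{r<r_0}h_r(c)\phi_r(w)\Big|&\le Cw^{-\beta}|c|_\Sigma&&(w\ge1),\label{early}\\
\big|\sqrt x\,q_c(xw+sk)-Q_{c,s}(w)\big|&\le C|c|_\Sigma&&(1\le w\le2).\label{late}
\end{align}
Then $V(\Sigma)\to0$.
\end{Lem}

\begin{proof}
If $c$ and $c'$ satisfy \eqref{form}, then
\[
\frac1x\sum_{x\le j\le2x}\Big(\sum_{r<r_0}h_r(c)\phi_r(j/x)+Q_{c',s}(j/x)\Big)^2\le C.
\]
The left-hand side is a quadratic form in $2r_0$ coefficients. Its matrix converges to the Gram matrix of the functions $w^{d-1-r}$ and $w^r$, $r<r_0$, in $L_2[1,2]$. These functions are linearly independent. Hence $|h_r|\le C$ on $\mathcal C_s(\Sigma)$.

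Let $\tau=(x/k)^{(2\beta-1)/4}\to0$, and apply Lemma \ref{enlarge} to the functionals $\tau h_r$. It remains to prove $V(\Sigma^+)\to0$. In the norm \eqref{shift} belonging to $\Sigma^+$, \eqref{early} gives $|v_j|_*\le C\tau^{-1}x^{-1/2}(j/x)^{-\beta}$ for $j\ge x$. By \eqref{second},
\[
\E\Big|\sum_{j\ge k}\eta_jv_j\Big|_*^2\le C\tau^{-2}(x/k)^{2\beta-1}\to0.
\]
Let $\Xi_0'=\E[\sum_{j<k}\eta_jv_j\,|\,\zeta_{-2k},\ldots,\zeta_{2k}]$. As $|v_j|_*\le Ce^{2m}$ for all $j$ and $m\le k^\kappa$, part 2 of Assumption \ref{noise} now shows $\E|\Xi_0-\Xi_0'|_*^2\to0$. By \eqref{shift}, $\|f_{\Sigma^+}(\Xi_0)-f_{\Sigma^+}(\Xi_0')\|_2\to0$ uniformly in $f$. The average of $N$ consecutive time shifts of $f_{\Sigma^+}(\Xi_0')$ has variance at most $C(k/N+\alpha(k))\to0$.
\end{proof}

\subsection{Proof of the Main Results}

\begin{Prop}\label{variance}
Let $m\ge\log l$ and $\Sigma\ge e^{-2m}I$, and fix $\epsilon\in(0,1]$. Then $V(\Sigma)\to0$ in each of the following cases:
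\begin{enumerate}
\item[(i)] $m=\mathcal O(\log l)$ and $l=\mathcal O(n^{1-\epsilon})$;
\item[(ii)] the filter is given by \eqref{frac}, and $\max\{l,m^{1/\kappa}\}\,m^{2+\epsilon}=\mathcal O(n)$.
\end{enumerate}
\end{Prop}

\begin{proof}[Proof of (i)]
Take $J=l$, $x=l^{1+\epsilon/2}$ and $k=\lceil l^{1+\epsilon}\rceil$, so that \eqref{setting} holds. Put
\[
\phi_r(w)=\frac{x^ra^{(r)}(xw)}{a(x)\,(d-1)\cdots(d-r)}.
\]
By Assumption \ref{coef} and Cauchy's formula, $\phi_r(w)\to w^{d-1-r}$ locally uniformly, and $|a^{(r)}(y)|\le C_ra(y)y^{-r}$ for large $y$. Potter's bound gives $|\phi_r(w)|\le C_rw^{-\beta}$ for any fixed $\beta\in(1/2,1-d)$.

We have $\sqrt x\sum_t|c_t|\le l^B|c|_\Sigma$ for some fixed $B$. Expand $a(xw+t)$ in powers of $t$, and $a(xw+sk+t)$ in powers of $xw$, keeping $r_0$ terms. The resulting remainders in \eqref{early} and \eqref{late} are at most
\[
C_{r_0}l^B\big(l/(xw)\big)^{r_0}|c|_\Sigma\qquad\text{and}\qquad C_{r_0}l^B(x/k)^{r_0}|c|_\Sigma.
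\]
Lemma \ref{final} applies as soon as $r_0>2B/\epsilon$.
\end{proof}

\begin{proof}[Proof of (ii)]
Here $k/J$ is only a power of $m$, while the available bounds are exponential in $m$. We first reduce them to a power of $m$. Fix $\delta\in(0,\epsilon/8)$ and put
\[
J=\lceil\max\{2l,m^{1/\kappa}\}\rceil,\qquad R=Jm^2,\qquad K=m^{4\delta},\qquad k=\lceil RK\rceil.
\]
Then \eqref{setting} holds, $m\to\infty$ and $\log k=\mathcal O(m)$. All estimates below are for large $n$.

\emph{Step 1: Expansion at infinity.} By \eqref{beta}, $a(x)=\int_0^\infty e^{-xy}y^{-d}\chi(y)dy$ with $\chi(y)=\frac{\sin\pi d}\pi(y/(e^y-1))^d$. The function $\chi$ is bounded on $[0,\infty)$ and holomorphic for $|y|<2\pi$. So its Taylor coefficients are $\mathcal O(2^{-r})$, and its Taylor remainder after $M$ terms is at most $Cy^M$ for all $y\ge0$. Termwise integration gives real numbers $b_r$ with $|b_r|\le Cr!$ and
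\[
\Big|a(x)-\sum_{r<M}b_rx^{d-1-r}\Big|\le Cx^{d-1}(M/x)^M\qquad(x\ge1).
\]
Take $M=\lceil m\rceil$, so that $(M/J)^M\le e^{-3m}$, and define
\[
H_c(w)=R^{d-1/2}\sum_{t=1}^lc_t\sum_{r<M}b_r(Rw)^{-r}\Big(1+\frac t{Rw}\Big)^{d-1-r}.
\]
This function is linear in $c$ and holomorphic for $|w|\ge m^{-2}$, including $w=\infty$. Write $\|c\|_\rho=\sup_{|w|\ge\rho}|H_c(w)|$. Since $\sum_t|c_t|\le e^{3m/2}|c|_\Sigma$,
\begin{equation}\label{H}
\|c\|_{m^{-2}}\le e^{2m}|c|_\Sigma,\qquad
\big|\sqrt R\,q_c(Rw)-w^{d-1}H_c(w)\big|\le w^{d-1}|c|_\Sigma\quad(w\ge m^{-2}).
\end{equation}
These bounds persist when $\Sigma$ is enlarged.

\emph{Step 2: Separation of two blocks.} Suppose that, for some fixed $\nu>0$,
\begin{equation}\label{hyp}
\|c\|_4\le\exp(m^\nu)|c|_\Sigma\qquad\text{for all }c.
\end{equation}
We claim that
\begin{equation}\label{claim}
\|c\|_1\le S_\nu:=m^C\exp(Cm^{\nu-2\delta})\qquad\text{for all }c\in\mathcal C_s(\Sigma),\ s\ge1.
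\end{equation}
Let $c$ and $c'$ satisfy \eqref{form}. By \eqref{hyp}, the function
\[
\Pi(w)=(w+sk/R)^{d-1}H_{c'}(w+sk/R)
\]
is holomorphic and bounded by $\exp(m^\nu)$ for $|w|\le K/2$. Lemma \ref{two}(ii) and \eqref{apriori} show that $|q_c(x)+q_{c'}(x+sk)|\le Cm/\sqrt J$ for $J\le x\le k$. With \eqref{H}, we obtain
\begin{equation}\label{small}
|w^{d-1}H_c(w)+\Pi(w)|\le m^3\qquad(m^{-2}\le w\le K).
\end{equation}
Put $S=m^3+\max_{[m^{-2},K/2]}|\Pi|$. By \eqref{small}, $|H_c|\le mS$ on $[m^{-2},K/2]$. Apply Lemma \ref{two}(i) to $z\mapsto H_c(1/z)$, with center $2/K$ and radius $m^2/2$. By the first bound in \eqref{H},
\begin{equation}\label{outer}
\|c\|_1\le e^8mS.
\end{equation}
Next apply Lemma \ref{two}(i) to $\Pi$, with center $w_0\in\{m^{-2},3\}$ and radius $K/4$. With $E=\exp(14m^{\nu-2\delta})$, this gives
\begin{equation}\label{inner}
\max_{|w|\le9}|\Pi(w)|\le E\max\Big\{1,\max_{[w_0,K/2]}|\Pi|\Big\}.
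\end{equation}

We now use that $w^{d-1}$ is multivalued, while $H_c$ and $\Pi$ are not. The function
\[
F(z)=e^{(d-1)z}H_c(e^z)+\Pi(e^z)
\]
is holomorphic in the strip $0<\re z<\log9$. It is bounded there by $CmSE$, by \eqref{outer} and \eqref{inner} with $w_0=m^{-2}$. On the real segment of the strip it is bounded by $m^3$. The two-constants theorem, applied in both half strips, gives an absolute constant $\omega\in(0,1)$ with
\[
|F(\log3+iy)|\le Cm^3(mSE)^{1-\omega}\qquad(|y|\le2\pi).
\]
Since $F(z)-F(z-2\pi i)=(1-e^{-2\pi id})e^{(d-1)z}H_c(e^z)$ and $d\notin\Z$, the maximum principle yields
\[
\|c\|_3\le Cm^3(mSE)^{1-\omega}.
\]
By \eqref{small}, $|\Pi|\le m^3+\|c\|_3$ on $[3,K/2]$. Now \eqref{inner} with $w_0=3$ gives
\[
S\le m^3+E(m^3+\|c\|_3)\le Cm^4E^2S^{1-\omega}.
\]
Thus $S\le(Cm^4E^2)^{1/\omega}$, and \eqref{claim} follows from \eqref{outer}.

\emph{Step 3: Iteration.} Write $H_c(w)=\sum_{r\ge0}h_r(c)w^{-r}$. The $h_r$ are real linear functionals with $|h_r(c)|\le\|c\|_1$. By \eqref{claim}, Lemma \ref{enlarge} applies to the functionals $2^{-r}h_r/(mS_\nu)$. For the resulting matrix $\Sigma^+$,
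\[
\|c\|_4\le\sum_r4^{-r}|h_r(c)|\le2mS_\nu|c|_{\Sigma^+}\qquad\text{for all }c.
\]
If $\nu>2\delta$, then $\Sigma^+$ satisfies \eqref{hyp} with $\nu-\delta$ in place of $\nu$. If $\nu\le2\delta$, then $2mS_\nu$ is bounded by a power of $m$. By \eqref{H}, we can start with $\nu=2$. After a fixed number of steps, each of which adds an error $o(1)$ to $V$, we may therefore assume that
\begin{equation}\label{poly}
\|c\|_4\le m^B|c|_\Sigma\qquad\text{for all $c$ and some fixed }B.
\end{equation}

\emph{Step 4: Conclusion.} Take $x=Rm^{2\delta}$, $\beta=1-d$ and $\phi_r(w)=w^{d-1-r}$. By \eqref{H}, for $w\ge1$,
\begin{align*}
\sqrt x\,q_c(xw)&=m^{\delta(2d-1)}w^{d-1}\big(H_c(m^{2\delta}w)+\mathcal O(|c|_\Sigma)\big),\\
\sqrt x\,q_{c'}(xw+sk)&=m^\delta\,\Pi(m^{2\delta}w)+\mathcal O(|c'|_\Sigma),
\end{align*}
where $\Pi$ is formed as above from an arbitrary $c'$. By \eqref{poly}, $|\Pi|\le m^B|c'|_\Sigma$ in the disc of radius $K/2$. Keep $r_0$ terms of the Laurent series of $H_c$ and of the Taylor series of $\Pi$. For $w\ge1$ and $1\le w\le2$ respectively, the remainders are at most $2m^B(4m^{-2\delta})^{r_0}$ times $|c|_\Sigma$ and $|c'|_\Sigma$. So \eqref{early} and \eqref{late} hold for a large fixed $r_0$, and Lemma \ref{final} completes the proof.
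\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Let $t$ be a point of continuity of $F_T$, and let $f(y)=1_{\{T_l(G(y_1),\ldots,G(y_l))\le t\}}$. Then $\hat F_{l,n}(t)=N^{-1}\sum_{i=0}^{N-1}f(\Xi_i)$. Both its mean $F_{T_l}(t)$ and $F_{T_n}(t)$ tend to $F_T(t)$. It remains to show that $\hat F_{l,n}(t)-\E\hat F_{l,n}(t)\to0$ in probability.

Under the conditions of Theorem \ref{thm1} or of part 1 of Theorem \ref{thm2}, Proposition \ref{variance} with $m=(A+1)\log l$ gives $V(\Sigma)\to0$ for $\Sigma=l^{-2A}I$ and every fixed $A>0$. The same holds for constant multiples of this matrix. If the statistic is stable, then $\E|f(\Xi_0)-f_\Sigma(\Xi_0)|\to0$ for one such $\Sigma$, because $F_T$ is continuous at $t$. This proves the assertion. If the process is smooth, apply Lemma \ref{vdc} with $k=l$, $\Sigma=0$ and $\Sigma'=l^{-2A}I$. Its hypothesis follows from Assumption \ref{reg}(b) with $L=(s+1)l$, provided that $A>1/2+B/\lambda$. Hence $V(0)\to0$, which again proves the assertion.

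For part 2 of Theorem \ref{thm2}, let $m=l^3$. By Lemma \ref{crude} with $L=(s+1)l$, Lemma \ref{vdc} applies with $k=l$, $\Sigma=0$ and $\Sigma'=e^{-2m}I$. Proposition \ref{variance}(ii) with $\epsilon=1$ gives $V(\Sigma')\to0$ if $l^{3/\kappa+9}=\mathcal O(n)$. So we may take $\gamma=\kappa/(3+9\kappa)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stable}]
Let $Y=\langle c,\Xi_0\rangle$ be one of $\xi_t$ and $\xi_s\pm\xi_t$. Put $J=\lceil l^{(B+1)/\kappa}\rceil$ and $m=3\log J$. As $a'(x)\sim(d-1)a(x)/x$, we have $|q_c(j)|\ge J^{-2}/C$ for $J\le j\le2J$. So $\sum_{j\ge J}g_jq_c(j)$ has variance at least $J^{-3}/C$. By Proposition \ref{gauss}, uniformly in $s$, $t$ and $x$,
\[
P(|Y-x|\le J^{-3})\le CP\big(|Y+J^{-3}\langle c,Z\rangle-x|\le2J^{-3}\big)\le CJ^{-\kappa}\le Cl^{-B-1}.
\]
With probability tending to $1$, all the quantities whose signs enter the statistic exceed $J^{-3}$ in absolute value. If $A=3(B+1)/\kappa+1$, then with probability tending to $1$ the noise $l^{-A}Z_t$ changes none of these signs.
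\end{proof}

\appendix
\section{Optimality of the Block Length}\label{app}

We prove Theorem \ref{thm3}. From one block of length $l$ we will extract a weighted average of the noise over a window of length about $l(\log l)^2$. Index the block as $\xi_{-l+1},\ldots,\xi_0$. Our statistic uses only the values rounded to $l^{-4}\Z\cap[-l,l]$, so it is stable by Proposition \ref{stable}. With probability tending to $1$, all rounding errors are at most $l^{-4}$. Put $J=\lfloor l/2\rfloor$.

\emph{Recovering the recent noise.} Let $\pi_s$ be the coefficients of $(1-z)^d$. They satisfy $\sum_s|\pi_s|=2$ and $|\pi_s|\le Cs^{-1-d}$, and $\eta_j=\sum_{t\ge j}\pi_{t-j}\xi_{-t}$. For all $0\le j<J$, the terms with $t\ge l$ contribute at most $C\sum_{t\ge l}t^{-1-d}|\xi_{-t}|$, and this bound has mean $\mathcal O(l^{-d})$. With probability tending to $1$, the signs of the truncated sums of rounded data are therefore equal to $\eta_0,\ldots,\eta_{J-1}$.

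\emph{A rational filter.} Let $r=\lfloor c_1\log l\rfloor$ for a small constant $c_1>0$, let $h=\lfloor J/(2r)\rfloor$, and put
\[
z_\nu=\nu h-d,\qquad s_\nu=\sqrt{J-z_\nu}\quad(1\le\nu\le r),\qquad\rho=\Big(\sum_{\nu=1}^rs_\nu\Big)^2\asymp l(\log l)^2.
\]
For $z>J$ let $w=\sqrt{z-J}$ and $\Theta(z)=2\sum_\nu\arctan(s_\nu/w)$. Then
\[
\cos\Theta(z)=\frac{\prod_\nu(w+is_\nu)^2+\prod_\nu(w-is_\nu)^2}{2\prod_\nu(z-z_\nu)}.
\]
The numerator is even in $w$, so the right-hand side is a rational function of $z$, with value $1$ at infinity. It is a classical Chebyshev rational function, see \cite[Section 3.5]{BE}. The rational function $R(z)=z(1-\cos\Theta(z))$ is bounded at infinity and has at most simple poles, located at the $z_\nu$.

For integers $0\le j\le J$, the numerator above is at most $2(4J)^r$ in absolute value, and $\prod_\nu|j-z_\nu|\ge d\,(h/2)^{r-1}(r-1)!$. Hence $|R(j)|\le l^2C^r\le l^{5/2}$ if $c_1$ is small.

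For $j\ge0$ we have
\[
\frac{a_{j-t}}{a_j}=\prod_{\nu=1}^t\frac{j-\nu+1}{j-\nu+d}.
\]
For $t=0,\ldots,J$, these functions of $j$ form a basis of the rational functions that are bounded at infinity and have at most simple poles, located at $1-d,\ldots,J-d$. Thus $a_jR(j)=\sum_{t=0}^Jc_ta_{j-t}$ for all $j\ge0$. Inverting the filter gives $c_t=\sum_{j\le t}\pi_{t-j}a_jR(j)$, so $|c_t|\le2l^{5/2}$. Define
\[
S=\rho^{-1/2-d}\Big(\sum_{t=0}^Jc_t\xi_{-t}-\sum_{j=0}^{J-1}a_jR(j)\eta_j\Big)=\rho^{-1/2-d}\sum_{j\ge J}a_jR(j)\eta_j.
\]
Let $T_l$ be the middle expression, evaluated with the rounded data and the recovered noise. Then $T_l-S\to0$ in probability.

\emph{The limit law.} Put $\phi_l(x)=\rho^{-d}a_jR(j)$ if $j=\lfloor\rho x\rfloor\ge J$, and $\phi_l(x)=0$ otherwise. For fixed $x>0$ we have $\Theta(j)\to2/\sqrt x$. For all $j\ge J$ we have $0\le1-\cos\Theta(j)\le C\min\{1,\rho/j\}$. By dominated convergence, $\phi_l$ converges in $L_2(\R)$ to
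\[
\phi(x)=\frac{x^d}{\Gamma(d)}\Big(1-\cos\frac2{\sqrt x}\Big)1_{\{x>0\}}.
\]
The weights in $S$ are $\mathcal O(\rho^{-1/2})$. By Lindeberg's theorem, $S$ and $T_l$ converge in distribution to $N(0,\|\phi\|_2^2)$.

\emph{Inconsistency.} Let $S_i$ be $S$ shifted by $i$ in time, and let $I_i=1_{\{S_i\le0\}}$. The weights are nonnegative, so $\Cov(I_i,I_{i'})\ge0$ for all $i,i'$ by Harris' inequality. Moreover,
\[
\|S_i-S_0\|_2=\|\phi_l(\cdot+i/\rho)-\phi_l\|_2.
\]
Translations are continuous in $L_2(\R)$, and $S_0$ has a centered normal limit. Hence there is a $c_2>0$ such that $\Cov(I_0,I_i)\ge1/8$ for $|i|\le c_2\rho$ and large $l$. Therefore
\[
\Var\Big(\frac1N\sum_{i=0}^{N-1}I_i\Big)\ge\frac18\min\Big\{1,\frac{c_2\rho}N\Big\}.
\]
Up to a common time shift, $\hat F_{l,n}(0)$ differs from this average by $o(1)$ in $L_2$. If $l$ is not $o(n/(\log n)^2)$, then $\rho/N$ is bounded away from $0$ along a subsequence, and so is $\Var\hat F_{l,n}(0)$. Hence subsampling is not consistent. \qed

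\end{document}
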